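\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{Comment}[Theorem]{Comment}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Flip}{\operatorname{Flip}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Symmetric and exterior squares]{Symmetric and exterior squares in all Lie types}
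\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a positive combinatorial rule for decomposing the symmetric and exterior squares of an irreducible representation of any complex semisimple Lie algebra. In type $A$ this problem was solved by Carr\'e and Leclerc. Our multiplicities count Mirkovi\'c--Vilonen polytopes up to central symmetry, and we show that they lie in $\#\mathsf P$, uniformly in the Lie algebra. The rule extends to integrable highest weight modules for all symmetrizable Kac--Moody algebras. We then show that any $2$-group permuting the factors of a tensor power acts on the multiplicity spaces by signed permutations of an explicit set, and that this property characterizes $2$-groups. We also count cubic invariants of each symmetry type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $V_\lambda$ be an irreducible finite dimensional representation of a complex semisimple Lie algebra $\g$. There are several ways to write the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\lambda$ as the size of an explicit set (see for example \cite{Li,BZ2,A}). The tensor square has a further decomposition
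\begin{equation*}
V_\lambda\otimes V_\lambda=S^2V_\lambda\oplus\Lambda^2V_\lambda,
\end{equation*}
and these rules do not say how the copies of $V_\nu$ are shared between the two summands. Finding a rule which does is the first case of the plethysm problem \cite[Problem 9]{St}, posed for arbitrary $\g$.

For $\g=\fsl_n$, Carr\'e and Leclerc \cite{CL} gave an answer using domino tableaux (see also \cite{vL}). Their rule is one of the tools in the work of Liebeck, Seitz and Testerman on multiplicity-free representations \cite{LST}. Much less has been available in other types. Lecouvey \cite{Le} studied power sum plethysms for classical groups, which in degree two measure the difference of the two multiplicities. Gupta \cite{G} recently described the two multiplicity spaces as eigenspaces of a lift of the longest element of the Weyl group. The combinatorial interpretation given there is for type $A$, and comes from \cite{CL}.

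Here we give a rule for every $\g$, and in fact for every symmetrizable Kac--Moody algebra. Let $\B$ be the canonical basis, or equivalently the crystal $B(\infty)$, and let $*$ be Kashiwara's involution. Put $\beta=2\lambda-\nu$. The multiplicity of $V_\nu$ in the tensor square is the size of
\begin{equation*}
H=\{b\in\B \text{ of weight }-\beta \ :\ \eps_i(b)\le\lambda_i\text{ and }\eps_i(b^*)\le\lambda_i\text{ for all }i\}.
\end{equation*}
Choose a total order on $H$. We show that, when $\beta$ has even height,
\begin{equation}\label{intro-rule}
[S^2V_\lambda:V_\nu]=\#\{b\in H: b\le b^*\},\qquad
[\Lambda^2V_\lambda:V_\nu]=\#\{b\in H: b< b^*\}.
\end{equation}
When $\beta$ has odd height the two right sides are exchanged. In Section \ref{squares} we express this in terms of integer sequences, in terms of the crystal commutor, and in terms of Mirkovi\'c--Vilonen (MV) polytopes, where $*$ becomes reflection in the point $\nu/2$. In finite type we also prove that the rule is combinatorial in the sense of complexity theory: membership in the sets \eqref{intro-rule} can be tested in polynomial time, even when $\g$ is part of the input.

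The proof of \eqref{intro-rule} is short, because the hard work is contained in theorems of Kashiwara and Lusztig. We use a model for the multiplicity space, a variant of the one in \cite{PRV}, in which the flip becomes the antipode. The idea of computing with an involution that permutes a canonical basis is due to Berenstein and Zelevinsky \cite{BZ1}, who studied these involutions and their effect on tensor products in type $A$, and to Stembridge \cite{Ste}. The closest earlier work in general type is that of Kamnitzer and Tingley. They identified the crystal commutor with $*$ \cite{KT1}, and showed that it is, up to signs, the crystal limit of the unitarized $R$-matrix \cite{KT2}. In finite type \eqref{intro-rule} can also be derived from their results by a specialization argument, although we have not found this consequence in the literature.

Section \ref{higher} concerns higher tensor powers. We obtain a positive rule for each symmetry class of tensors defined by a $2$-group. This includes the free Lie powers of degree $2^k$ and the Schur functors of shapes $(3,1)$ and $(2,1,1)$. For the Schur functors of degree three we count the invariants, but we do not obtain a rule for the other constituents. We return to that problem in Section \ref{questions}.

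\section{Conventions}

Our notation for Kac--Moody algebras is that of \cite{Kac}. All vector spaces are over $\bc$.

$\bullet$ $\g$ is a symmetrizable Kac--Moody algebra with generators $e_i,f_i,h_i$ and simple roots $\alpha_i$, indexed by a finite set $I$. Its Cartan matrix is $a_{ij}=\langle h_i,\alpha_j\rangle$. ``Finite type'' means that $\g$ is finite dimensional and semisimple.

$\bullet$ $Q_+=\sum_i\bn\alpha_i$, and $\hgt(\sum_i n_i\alpha_i)=\sum_i n_i$.

$\bullet$ $\n$ is the subalgebra generated by the $f_i$, and $U=U(\n)$. The subspace of $U$ of weight $-\beta$ is $U_\beta$. For $0\neq u\in U_\beta$ we write $|u|=\hgt(\beta)$.

$\bullet$ $S$ is the antipode of $U$, and $*$ is the anti-automorphism of $U$ fixing each $f_i$. Since $S(f_i)=-f_i$, for homogeneous $u$ we have
\begin{equation}\label{antipode}
S(u)=(-1)^{|u|}u^*.
\end{equation}

$\bullet$ $\lambda,\mu,\nu,\kappa$ denote dominant integral weights, and $\lambda_i=\langle h_i,\lambda\rangle$. The irreducible module $V_\lambda$ comes with a fixed highest weight vector $v_\lambda$.

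$\bullet$ $[X:V_\nu]=\dim\Hom_\g(V_\nu,X)$, and $\Flip(x\otimes y)=y\otimes x$.

$\bullet$ In finite type, $\Phi_+$ is the set of positive roots, $w_0$ is the longest element of the Weyl group $W$, and $\rho^\vee$ is half the sum of the positive coroots. We put $\lambda^\circ=-w_0\lambda$ and $\alpha_{i^\circ}=-w_0\alpha_i$. The convex hull of $W\lambda$ is $P_\lambda$.

\section{Background}

This section collects the published results that we need. Only Sections \ref{multspaces} and \ref{canonical} are used in the proof of \eqref{intro-rule}.

\subsection{Multiplicity spaces}\label{multspaces}

\begin{Theorem}[see {\cite[Chapter 10]{Kac}}]\label{presentation}
The map $u\mapsto uv_\lambda$ identifies $V_\lambda$ with $U/\sum_iUf_i^{\lambda_i+1}$. Any finite tensor product of modules $V_\lambda$ is a direct sum of modules $V_\nu$, with finite multiplicities.
\end{Theorem}

The quotient $V_\nu/\n V_\nu$ is one dimensional, spanned by the class of $v_\nu$. So if $X$ is a direct sum of modules $V_\kappa$, the map
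\begin{equation}\label{coinv}
\Hom_\g(V_\nu,X)\longrightarrow (X/\n X)_\nu,\qquad \phi\longmapsto[\phi(v_\nu)]
\end{equation}
is an isomorphism, natural in $X$. Here the subscript denotes the $\nu$ weight space.

\subsection{The canonical basis}\label{canonical}

Let $\B$ be the basis of $U$ obtained by specializing the canonical (or lower global) basis at $q=1$. It consists of weight vectors, and we put $\B_\beta=\B\cap U_\beta$. We identify $\B$ with the crystal $B(\infty)$, so that it carries operators $\tilde e_i,\tilde f_i$ and functions $\eps_i$.

\begin{Theorem}[{\cite{Kas1,Kas2,Kas3}, \cite[Theorems 14.3.2, 14.4.3 and 33.1.3]{L2}}]\label{basis}
\
\begin{enumerate}
\item\label{star} The map $*$ permutes $\B$.
\item\label{ideals} For all $i$ and $n$, the set $\{b\in\B:\eps_i(b)\ge n\}$ is a basis of $f_i^nU$, and the set $\{b\in\B:\eps_i(b^*)\ge n\}$ is a basis of $Uf_i^n$.
\end{enumerate}
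\end{Theorem}

In particular $bv_\lambda\neq0$ exactly when $\eps_i(b^*)\le\lambda_i$ for all $i$, and these nonzero vectors form the canonical basis of $V_\lambda$.

One can work with $\B$ without ever computing an element of $U$. Fix a sequence $i_1,i_2,\ldots$ which runs periodically through $I$. For a finitely supported sequence $x=(x_1,x_2,\ldots)$ of nonnegative integers, put
\begin{equation*}
\sigma_k(x)=x_k+\sum_{l>k}a_{i_ki_l}x_l,\qquad \eps_i(x)=\max\{\sigma_k(x):i_k=i\}.
\end{equation*}
Let $\tilde f_i$ increase $x_k$ by one, for the smallest $k$ attaining this maximum. If $\eps_i(x)>0$, let $\tilde e_i$ decrease $x_k$ by one, for the largest such $k$. Let $\Sigma$ be the set of sequences obtained from $0$ by applying the $\tilde f_i$.

\begin{Theorem}[{\cite[Section 2.2]{Kas3}, see also \cite{NZ}}]\label{sequences}
There is an isomorphism of crystals $\B\cong\Sigma$. It takes $\B_\beta$ to the set of $x\in\Sigma$ with $\sum_kx_k\alpha_{i_k}=\beta$, and it takes $*$ to the map $x\mapsto x^*$ defined recursively by
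\begin{equation}\label{string}
x_k^*=\eps_{i_k}\big(\tilde e_{i_{k-1}}^{\,x^*_{k-1}}\cdots\tilde e_{i_1}^{\,x_1^*}x\big).
\end{equation}
\end{Theorem}

\subsection{Lusztig data and MV polytopes}

For the rest of this section $\g$ has finite type. A total order on $\Phi_+$ is \emph{convex} if, whenever $\alpha$, $\alpha'$ and $\alpha+\alpha'$ are positive roots, the sum lies between the two summands. Convex orders correspond to reduced words for $w_0$.

\begin{Theorem}[\cite{L1,Sa}, see also \cite{BZ2}]\label{data}
Each convex order $\prec$ gives a bijection $c^\prec:\B\to\bn^{\Phi_+}$, with the following properties.
\begin{enumerate}
\item\label{d1} If $b\in\B_\beta$ then $\sum_\alpha c^\prec_\alpha(b)\,\alpha=\beta$.
\item\label{d2} If $\alpha_i$ is the first root for $\prec$, then $\eps_i(b)=c^\prec_{\alpha_i}(b)$.
\item\label{d3} $c^\prec(b^*)=c^\succ(b)$, where $\succ$ is the opposite order.
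\item\label{d4} Suppose that the positive roots in a plane spanned by roots form an interval for $\prec$. Reversing this interval gives a convex order $\prec'$. The data $c^\prec(b)$ and $c^{\prec'}(b)$ agree outside the interval. On the interval they are related by one of finitely many fixed formulas, built from addition, subtraction and minimum.
\end{enumerate}
\end{Theorem}

We call the operation in part \eqref{d4} a \emph{braid move}. The data for all convex orders can be assembled into a single polytope.

\begin{Theorem}[\cite{A,Kam1,Kam2}]\label{MV}
There is an injective map $b\mapsto\Pol(b)$ from $\B$ to convex polytopes in the real span of the weights, such that for $b\in\B_\beta$:
\begin{enumerate}
\item $\Pol(b)$ has highest vertex $0$ and lowest vertex $-\beta$.
\item $\Pol(b^*)=-\beta-\Pol(b)$.
\item $bv_\lambda\neq0$ if and only if $\lambda+\Pol(b)\subseteq P_\lambda$.
\end{enumerate}
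The MV polytopes are the translates of the $\Pol(b)$ by integral weights.
\end{Theorem}

\subsection{The half-twist}

Let $t$ be the product of the elements $\exp(-e_i)\exp(f_i)\exp(-e_i)$ along a reduced word for $w_0$, taken in the simply connected group of $\g$. This is a classical limit of the half-twist in the quantum Weyl group. The lowest weight vector $v_\lambda^\low=tv_\lambda$ belongs to the canonical basis of $V_\lambda$, and $tf_it^{-1}=-e_{i^\circ}$ (see \cite{L2,KT2}).

\begin{Theorem}[see {\cite[Proposition 21.1.2]{L2}}]\label{xi}
The linear map $\xi:V_\lambda\to V_\lambda$ determined by $\xi(v_\lambda)=v_\lambda^\low$ and $\xi f_i=e_{i^\circ}\xi$ permutes the canonical basis.
\end{Theorem}

Comparing the ways in which $t$ and $\xi$ commute with the $f_i$ gives, for homogeneous $u\in U$,
\begin{equation}\label{twist}
t(uv_\lambda)=(-1)^{|u|}\,\xi(uv_\lambda).
\end{equation}

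\section{Splitting the tensor square}\label{squares}

We first compute the flip in a suitable basis, and deduce the rule. We then put the rule in three concrete forms, and bound its complexity.

\subsection{The action of the flip}

\begin{Definition}
$H^\nu_{\lambda,\mu}$ is the set of $b\in\B_{\lambda+\mu-\nu}$ such that $\eps_i(b)\le\lambda_i$ and $\eps_i(b^*)\le\mu_i$ for all $i$. It is empty if $\lambda+\mu-\nu\notin Q_+$.
\end{Definition}

Note that $*$ restricts to a bijection from $H^\nu_{\lambda,\mu}$ to $H^\nu_{\mu,\lambda}$. The next lemma is a form of the usual description of tensor product multiplicities by canonical bases.

\begin{Lemma}\label{model}
The classes $[v_\lambda\otimes bv_\mu]$, for $b\in H^\nu_{\lambda,\mu}$, form a basis of the $\nu$ weight space of $(V_\lambda\otimes V_\mu)/\n(V_\lambda\otimes V_\mu)$. For all other $b\in\B_{\lambda+\mu-\nu}$ the class is zero. Furthermore,
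\begin{equation}\label{parts}
[uv\otimes w]=[v\otimes S(u)w]\qquad\text{for all }u\in U,\ v\in V_\lambda,\ w\in V_\mu.
\end{equation}
\end{Lemma}

\begin{proof}
Make $V_\lambda$ a right $U$-module by $v\cdot u=S(u)v$. For $x\in\n$ we have
\[
x(v\otimes w)=v\otimes xw-(v\cdot x)\otimes w.
\]
Since $\n$ generates $U$, the quotient in question is $V_\lambda\otimes_UV_\mu$. As $S^2=1$, this gives \eqref{parts}.

By Theorem \ref{presentation}, the right module $V_\lambda$ is $U/\sum_if_i^{\lambda_i+1}U$, with generator $v_\lambda$. Hence $u\mapsto[v_\lambda\otimes uv_\mu]$ induces an isomorphism
\begin{equation*}
U\Big/\Big(\sum_if_i^{\lambda_i+1}U+\sum_iUf_i^{\mu_i+1}\Big)\ \cong\ V_\lambda\otimes_UV_\mu .
\end{equation*}
By Theorem \ref{basis} part \eqref{ideals}, the subspace we divide by is spanned by those $b\in\B$ for which $\eps_i(b)>\lambda_i$ or $\eps_i(b^*)>\mu_i$ for some $i$. The remaining elements of $\B$ therefore give a basis of the quotient. Now take the $\nu$ weight space.
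\end{proof}

\begin{Definition}
For $b\in H^\nu_{\lambda,\mu}$, let $\phi_b:V_\nu\to V_\lambda\otimes V_\mu$ be the homomorphism which corresponds to $[v_\lambda\otimes bv_\mu]$ under \eqref{coinv}.
\end{Definition}

\begin{Proposition}\label{flip}
The $\phi_b$ form a basis of $\Hom_\g(V_\nu,V_\lambda\otimes V_\mu)$, and
\[
\Flip\circ\,\phi_b=(-1)^{|b|}\,\phi_{b^*}
\]
as maps from $V_\nu$ to $V_\mu\otimes V_\lambda$.
\end{Proposition}

\begin{proof}
The first statement is Lemma \ref{model}. Since \eqref{coinv} is natural, $\Flip\circ\,\phi_b$ corresponds to
\begin{align}
[bv_\mu\otimes v_\lambda]&=[v_\mu\otimes S(b)v_\lambda]\label{f1}\\
&=(-1)^{|b|}[v_\mu\otimes b^*v_\lambda].\label{f2}
\end{align}
Step \eqref{f1} is \eqref{parts}, and step \eqref{f2} is \eqref{antipode}. As $b^*\in H^\nu_{\mu,\lambda}$, the last class corresponds to $\phi_{b^*}$.
\end{proof}

\subsection{The rule}

\begin{Theorem}\label{main}
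Let $\g$ be a symmetrizable Kac--Moody algebra, and suppose $\beta=2\lambda-\nu$ lies in $Q_+$. Put $H=H^\nu_{\lambda,\lambda}$, with any total order. The multiplicities of $V_\nu$ in the symmetric and exterior squares of $V_\lambda$ are as follows:
\begin{equation*}
\begin{array}{c|c|c}
 & [S^2V_\lambda:V_\nu] & [\Lambda^2V_\lambda:V_\nu]\\ \hline
\hgt(\beta)\text{ even} & \#\{b\in H:b\le b^*\} & \#\{b\in H:b<b^*\}\\
\hgt(\beta)\text{ odd} & \#\{b\in H:b<b^*\} & \#\{b\in H:b\le b^*\}
\end{array}
\end{equation*}
If $\beta\notin Q_+$, both multiplicities are zero.
\end{Theorem}

\begin{proof}
The two multiplicities are the dimensions of the $+1$ and $-1$ eigenspaces of $\Flip$ on $\Hom_\g(V_\nu,V_\lambda\otimes V_\lambda)$. By Proposition \ref{flip}, this space is a direct sum of $\Flip$-stable subspaces, one for each orbit of $*$ on $H$. An orbit $\{b,b^*\}$ of size two gives the eigenvectors $\phi_b\pm\phi_{b^*}$, one for each eigenvalue. A fixed point $b$ gives the eigenvector $\phi_b$, with eigenvalue $(-1)^{\hgt(\beta)}$. Orbits of size two are counted by the $b$ with $b<b^*$, and all orbits by the $b$ with $b\le b^*$.
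\end{proof}

\begin{Corollary}
If $V_\nu$ occurs in $V_\lambda\otimes V_\lambda$, then at least half of its copies lie in $S^2V_\lambda$ when $\hgt(2\lambda-\nu)$ is even, and at least half lie in $\Lambda^2V_\lambda$ when it is odd. \qed
\end{Corollary}

\subsection{Three combinatorial forms}

Write $m_\le$ and $m_<$ for the two numbers appearing in Theorem \ref{main}. The first form of the rule uses nothing but the Cartan matrix, and follows at once from Theorem \ref{sequences}.

\begin{Corollary}
The number $m_\le$ counts the sequences $x\in\Sigma$ such that
\begin{enumerate}
\item $\sum_kx_k\alpha_{i_k}=2\lambda-\nu$,
\item $\sigma_k(x)\le\lambda_{i_k}$ and $\sigma_k(x^*)\le\lambda_{i_k}$ for all $k$, where $x^*$ is given by \eqref{string},
\item $x\le x^*$ in lexicographic order.
\end{enumerate}
The number $m_<$ counts those for which, in addition, $x\neq x^*$. \qed
\end{Corollary}

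\begin{Corollary}\label{polytopes}
Let $\g$ have finite type. Consider the MV polytopes with highest vertex $\lambda$ and lowest vertex $\nu-\lambda$ which are contained in $P_\lambda\cap(\nu-P_\lambda)$. Reflection in the point $\nu/2$ permutes them. The number of orbits is $m_\le$, and the number of orbits of polytopes which are not centrally symmetric is $m_<$.
\end{Corollary}

\begin{proof}
The MV polytopes with these two extreme vertices are the $P=\lambda+\Pol(b)$ for $b\in\B_\beta$. By Theorem \ref{MV},
\[
\lambda+\Pol(b^*)=\lambda-\beta-(P-\lambda)=\nu-P.
\]
Now $b\in H$ if and only if $bv_\lambda$ and $b^*v_\lambda$ are both nonzero, that is, if and only if $P$ and $\nu-P$ both lie in $P_\lambda$. Finally, a central symmetry of $P$ must exchange its highest and lowest vertices, so its center is $\nu/2$.
\end{proof}

\begin{Comment}
In finite type the rule can also be applied in any model for the crystal $B_\lambda$ of $V_\lambda$, such as tableaux or Littelmann paths. Henriques and Kamnitzer \cite{HK} define a crystal involution of $B_\lambda\otimes B_\lambda$ by
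\[
a\otimes a'\longmapsto\xi\big(\xi(a')\otimes\xi(a)\big),
\]
where the outer $\xi$ is applied to each component separately. The highest weight elements of weight $\nu$ are the $v_\lambda\otimes bv_\lambda$ with $b\in H$, and by \cite{KT1} this involution acts on them as $b\mapsto b^*$. So a pair of components which are exchanged contributes one copy of $V_\nu$ to each square. A component which is preserved contributes to $S^2V_\lambda$ or to $\Lambda^2V_\lambda$, according to the parity of $\hgt(2\lambda-\nu)$.
\end{Comment}

\subsection{Complexity}

Recall that a function is in $\#\mathsf P$ if it counts objects of polynomial size which can be recognized in polynomial time. Computing $*$ from \eqref{string} takes $\hgt(\beta)$ steps, which is too many when weights are written in binary. We use Lusztig data instead, and for this we need to move quickly between certain convex orders.

Let $\g$ have finite type, with $I=\{1,\ldots,r\}$. For $y\in\mathbb R^r$ and $\alpha=\sum_jn_j\alpha_j\in\Phi_+$, put $y(\alpha)=\sum_jn_jy_j$, and call $y(\alpha)/\hgt(\alpha)$ the \emph{slope} of $\alpha$. If all slopes are distinct, then ordering $\Phi_+$ by increasing slope gives a convex order. Let $K=2000r$, and define $y^0,y^1,\ldots,y^r\in\bz^r$ by
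\[
y^0_j=K^j,\qquad
y^i_j=\begin{cases}K^{(r+1)j}&j\neq i\\-K^{(r+1)j}&j=i\end{cases}\qquad(1\le i\le r).
\]

\begin{Lemma}\label{moves}
The vectors $y^0,\ldots,y^r$ define convex orders $\prec_0,\ldots,\prec_r$. For $i\geq1$ the first root of $\prec_i$ is $\alpha_i$, and $\prec_i$ is connected to each of $\prec_0$ and $\succ_0$ by at most $|\Phi_+|^2$ braid moves. These moves can be found in time polynomial in $r$.
\end{Lemma}

\begin{proof}
A positive root has coefficients at most $6$ and height at most $6r$. We will use the fact that $K$ is not a root of any nonzero integer polynomial whose coefficients are less than $K$ in absolute value.

For distinct $\alpha,\alpha'\in\Phi_+$, the linear form $\hgt(\alpha')y(\alpha)-\hgt(\alpha)y(\alpha')$ is nonzero, and has integer coefficients of absolute value at most $36r$. So it does not vanish at any $y^i$, and the orders are defined. A slope is a weighted average of the coordinates of $y$. For $i\geq 1$ the unique smallest coordinate of $y^i$ is the $i$th, so $\alpha_i$ comes first.

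Next let $\gamma_1,\gamma_2,\gamma_3$ be linearly independent positive roots. Let $D(y,y')$ be the determinant of the $3\times3$ matrix with rows $(\hgt(\gamma_a),y(\gamma_a),y'(\gamma_a))$. Its first column is nonzero and its other columns can be prescribed freely, so $D$ is a nonzero bilinear form. Its coefficients are integers of absolute value at most $1296r$. The exponents $j+(r+1)j'$, for $1\le j,j'\le r$, are distinct. Hence $D(\pm y^0,y^i)\neq0$ for $i\ge1$.

Now move $y$ along the line segment from $\pm y^0$ to $y^i$. The difference of the slopes of two roots is a nonzero affine function of time. So it vanishes at most once, and changes sign when it does. Three linearly independent roots never have the same slope, since that would give a linear relation among the columns defining $D(\pm y^0,y^i)$. Thus, whenever several roots share a slope $m$, they span a plane. Every positive root in that plane has slope $m$, because $y-m\hgt$ vanishes on it. Just before and just after that time, these roots form an interval, in opposite orders. This is a braid move. If several such intervals occur at the same time they are disjoint, and we reverse them one after another.

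Each move exchanges at least one pair of roots, which gives the bound. There are $O(r^2)$ roots, and the times of the moves are rational numbers of polynomial bit length. So they can be computed and sorted in polynomial time.
\end{proof}

\begin{Theorem}
The functions $[S^2V_\lambda:V_\nu]$ and $[\Lambda^2V_\lambda:V_\nu]$ are in $\#\mathsf P$. Here the input is a Cartan matrix of finite type, along with the integers $\lambda_i$ and $\nu_i$ written in binary.
\end{Theorem}

\begin{proof}
Represent $b\in\B$ by $c=c^{\prec_0}(b)$, and order these vectors lexicographically. Every $c\in\bn^{\Phi_+}$ represents a unique $b$, and the condition $b\in\B_\beta$ is checked using Theorem \ref{data} part \eqref{d1}. When it holds, all Lusztig data of $b$ and $b^*$ have entries at most $\hgt(\beta)$, so have polynomial bit length.

By Lemma \ref{moves} and Theorem \ref{data} part \eqref{d4}, we can compute each $c^{\prec_i}(b)$, and then $c^{\succ_0}(b)$, in polynomial time. By parts \eqref{d2} and \eqref{d3}, this gives each $\eps_i(b)$, and the vector representing $b^*$. Repeating the computation for $b^*$ gives each $\eps_i(b^*)$. We can therefore test all the conditions in Theorem \ref{main}.
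\end{proof}

\section{Higher tensor powers}\label{higher}

Proposition \ref{flip} determines the flip itself, and not only its eigenvalues, so it can be iterated. We show that this accounts for exactly the $2$-subgroups of $S_n$. On invariant tensors the half-twist provides one more symmetry, which we use to treat the whole of $S_3$. We end with some small examples.

\subsection{Labeled trees and $2$-groups}

Here $\g$ is any symmetrizable Kac--Moody algebra. By a \emph{tree} we mean a finite rooted tree in which each internal vertex has a left child and a right child. Isomorphisms of trees must preserve the root, but may exchange left and right. Numbering the $n$ leaves of $T$ from left to right embeds $\Aut(T)$ in $S_n$.

Every $2$-subgroup of $S_n$ is conjugate to a subgroup of some $\Aut(T)$. Indeed, a Sylow $2$-subgroup of $S_n$ is a product of automorphism groups of complete binary trees, one for each nonzero binary digit of $n$, and these trees can be joined into one.

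\begin{Definition}
$H_T(\lambda,\nu)$ is the set of labelings $x$ of $T$ consisting of
\begin{enumerate}
\item a dominant weight $\kappa_v$ for each vertex $v$, equal to $\lambda$ at each leaf and to $\nu$ at the root,
\item an element $b_v\in H^{\kappa_v}_{\kappa_{v'},\kappa_{v''}}$ for each internal vertex $v$, where $v'$ and $v''$ are the left and right children of $v$.
\end{enumerate}
\end{Definition}

This set is finite, since the weights of the $b_v$ add up to $\nu-n\lambda$.

\begin{Definition}
Let $g:T\to T'$ be an isomorphism. Say that $g$ \emph{flips} an internal vertex $v$ if it takes the left child of $v$ to the right child of $g(v)$. For $x\in H_T(\lambda,\nu)$, let $gx\in H_{T'}(\lambda,\nu)$ be obtained by transporting the labels along $g$, replacing $b_v$ by $b_v^*$ whenever $g$ flips $v$. Put
\[
s(g,x)=\prod_{v\text{ flipped by }g}(-1)^{|b_v|}.
\]
\end{Definition}

Define $\phi_x:V_\nu\to V_\lambda^{\otimes n}$ recursively. If $T$ is a single leaf, $\phi_x$ is the identity. Otherwise $\phi_x=(\phi_{x'}\otimes\phi_{x''})\circ\phi_b$, where $b$ labels the root and $x',x''$ are the labelings of the left and right subtrees.

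\begin{Theorem}\label{trees}
The $\phi_x$, for $x\in H_T(\lambda,\nu)$, form a basis of $\Hom_\g(V_\nu,V_\lambda^{\otimes n})$. If $g:T\to T'$ is an isomorphism, acting on $V_\lambda^{\otimes n}$ by the induced permutation of the factors, then
\[
g\circ\phi_x=s(g,x)\,\phi_{gx}.
\]
\end{Theorem}

\begin{proof}
We prove both statements by induction on $n$. There is nothing to prove for $n=1$. If $X$ and $Y$ are tensor powers of $V_\lambda$, then by complete reducibility composition identifies $\Hom_\g(V_\nu,X\otimes Y)$ with
\[
\bigoplus_{\kappa',\kappa''}\Hom_\g(V_{\kappa'},X)\otimes\Hom_\g(V_{\kappa''},Y)\otimes\Hom_\g(V_\nu,V_{\kappa'}\otimes V_{\kappa''}).
\]
Together with Proposition \ref{flip}, this gives the first statement.

Let $g'$ and $g''$ be the restrictions of $g$ to the two subtrees, and put $s=s(g',x')s(g'',x'')$. By induction,
\[
(g'\otimes g'')\circ\phi_x=s\,(\phi_{g'x'}\otimes\phi_{g''x''})\circ\phi_b.
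\]
If $g$ does not flip the root, then it acts as $g'\otimes g''$, and we are done. Otherwise it acts as $\Flip\circ(g'\otimes g'')$, and
\begin{align}
g\circ\phi_x&=s\,(\phi_{g''x''}\otimes\phi_{g'x'})\circ\Flip\circ\,\phi_b\label{t1}\\
&=(-1)^{|b|}s\,(\phi_{g''x''}\otimes\phi_{g'x'})\circ\phi_{b^*}.\label{t2}
\end{align}
Step \eqref{t1} uses naturality of $\Flip$, and step \eqref{t2} is Proposition \ref{flip}. The result is $s(g,x)\phi_{gx}$.
\end{proof}

\begin{Corollary}\label{twogroups}
Let $\Gamma$ be a subgroup of $\Aut(T)$ and $\chi:\Gamma\to\bc^\times$ a character. The multiplicity of $V_\nu$ in the $\chi$-eigenspace of $V_\lambda^{\otimes n}$ is the number of orbits $\Gamma x\subseteq H_T(\lambda,\nu)$ such that $s(g,x)=\chi(g)$ for all $g\in\Gamma$ fixing $x$.
\end{Corollary}

\begin{proof}
By Theorem \ref{trees}, the basis vectors indexed by $\Gamma x$ span the representation induced from the character $s(\cdot,x)$ of the stabilizer of $x$. By Frobenius reciprocity this contains $\chi$ once if the stated condition holds, and not at all otherwise.
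\end{proof}

\begin{Comment}
Every irreducible representation $E$ of a $2$-group $\Gamma$ is induced from a character of a subgroup. So Corollary \ref{twogroups} decomposes $\Hom_\Gamma(E,V_\lambda^{\otimes n})$ for every such $E$. In degree four it covers the Schur functors $S_{(3,1)}V=\Lambda^2(S^2V)$ and $S_{(2,1,1)}V=\Lambda^2(\Lambda^2V)$.
\end{Comment}

\begin{Corollary}
Let $T$ be the complete binary tree with $n=2^k\geq 2$ leaves, and let $z\in\Aut(T)$ be an $n$-cycle. The multiplicity of $V_\nu$ in the degree $n$ part of the free Lie algebra on $V_\lambda$ is the number of orbits $\langle z\rangle x\subseteq H_T(\lambda,\nu)$ which either have size $n$, or have size $n/2$ and satisfy $s(z^{n/2},x)=-1$.
\end{Corollary}

\begin{proof}
Such a $z$ exists because $\Aut(T)$ is a Sylow $2$-subgroup of $S_n$. By Klyachko's theorem \cite{Kl}, the degree $n$ part of the free Lie algebra on $V$ is naturally isomorphic to the $\chi$-eigenspace of $V^{\otimes n}$, for $\chi$ a faithful character of $\langle z\rangle$. The only subgroups on which $\chi$ takes values in $\{\pm1\}$ have order $1$ or $2$. Now apply Corollary \ref{twogroups}.
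\end{proof}

No other groups can be treated in this way.

\begin{Proposition}\label{sharp}
A subgroup $\Gamma\subseteq S_n$ acts by signed permutations on some basis of $\Hom_\g(V_\nu,V_\lambda^{\otimes n})$, for all $\g$, $\lambda$ and $\nu$, if and only if it is a $2$-group.
\end{Proposition}

\begin{proof}
One direction is Theorem \ref{trees}. Suppose $g\in\Gamma$ has odd prime order. For the standard representation of $\fsl_n$, the multiplicity spaces run over all irreducible representations of $S_n$. The trace of $g$ is zero on the regular representation and positive on the trivial one, so it is negative on some multiplicity space. But the diagonal entries of a signed permutation matrix of odd order are all $0$ or $1$.
\end{proof}

\subsection{Cubic invariants}

Let $\g$ have finite type. Invariants in $V_\lambda^{\otimes3}$ are counted by $H^{\lambda^\circ}_{\lambda,\lambda}$. Assume this set is nonempty, so that
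\[
d=\hgt(2\lambda-\lambda^\circ)=\langle\rho^\vee,\lambda\rangle
\]
is an integer. For $b\in H^{\lambda^\circ}_{\lambda,\lambda}$, define $b^\dagger\in\B$ by $b^\dagger v_\lambda=\xi(bv_\lambda)$.

\begin{Theorem}\label{cubic}
There is an action of $S_3$ on $H^{\lambda^\circ}_{\lambda,\lambda}$ in which $(12)$ acts by $*$ and $(13)$ acts by $\dagger$. If $d$ is even, then
\begin{enumerate}
\item $\dim(S^3V_\lambda)^\g$ is the number of orbits,
\item $\dim(\Lambda^3V_\lambda)^\g$ is the number of orbits of size $2$ or $6$,
\item $\dim(S_{(2,1)}V_\lambda)^\g$ is the number of free orbits of the subgroup of order $3$.
\end{enumerate}
If $d$ is odd, the same holds with $S^3$ and $\Lambda^3$ exchanged.
\end{Theorem}

\begin{proof}
Write $v=v_\lambda$. As a representation of $S_3$, the space of invariants is isomorphic to $C=V_\lambda^{\otimes3}/\g V_\lambda^{\otimes3}$. For any finite dimensional $X$, the map $[x]\mapsto[x\otimes v^\low]$ from $(X/\n X)_{\lambda^\circ}$ to $(X\otimes V_\lambda)/\g(X\otimes V_\lambda)$ is well defined, since $\n v^\low=0$. It is an isomorphism. Indeed, for irreducible $X$ both sides vanish unless $X=V_{\lambda^\circ}$, and in that case both are one dimensional and the invariant pairing is nonzero on $v_{\lambda^\circ}\otimes v^\low$.

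So by Lemma \ref{model}, the classes
\[
y_b=[v\otimes bv\otimes v^\low],\qquad b\in H^{\lambda^\circ}_{\lambda,\lambda},
\]
form a basis of $C$, and the same expression is zero for every other $b\in\B$. By Proposition \ref{flip}, $(12)y_b=(-1)^dy_{b^*}$. For the other transposition,
\begin{align}
(13)y_b&=[v^\low\otimes bv\otimes v]\notag\\
&=[tv^\low\otimes t(bv)\otimes tv]\label{c1}\\
&=(-1)^{2d}(-1)^d\,[v\otimes\xi(bv)\otimes v^\low]\label{c2}\\
&=(-1)^dy_{b^\dagger}.\notag
\end{align}
Step \eqref{c1} holds because $t$ lies in a connected group with Lie algebra $\g$, so acts trivially on $C$. Step \eqref{c2} is \eqref{twist}, along with the facts that $\hgt(\lambda-w_0\lambda)=2d$ and that $\xi(v^\low)$, being a canonical basis vector of weight $\lambda$, equals $v$. Since $(13)y_b\neq0$, the element $b^\dagger$ lies in $H^{\lambda^\circ}_{\lambda,\lambda}$.

Thus $S_3$ permutes the basis $\{y_b\}$ of $C\otimes\operatorname{sgn}^{\otimes d}$, which gives the action. Each orbit contributes one copy of the trivial representation. Orbits of size $1,2,3,6$ contribute $0,1,0,1$ copies of the sign representation, and $0,0,1,2$ copies of the two dimensional representation. In each case the last number is the number of free orbits of the subgroup of order $3$.
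\end{proof}

\begin{Comment}
That cyclic rotation permutes the canonical basis of a space of invariants, up to sign, is due to Lusztig \cite[Section 28.2]{L2}, and was used by Westbury \cite{W} to study cyclic sieving. In degree three, adding a reflection is enough to determine all the symmetry types.
\end{Comment}

\subsection{Small cases}

We now work out Theorem \ref{main} in low rank. Divided powers are written $f_i^{(n)}$.

$\bullet$ $\fsl_2$. Here $\B=\{f^{(n)}\}$, and $*$ is the identity. We recover the fact that the summands of $V_\lambda\otimes V_\lambda$ are alternately symmetric and antisymmetric.

$\bullet$ $\fsl_3$. Let $\beta=m\alpha_1+n\alpha_2$, where by symmetry we may take $m\le n$. Then $\B_\beta$ consists of $b_a=f_1^{(a)}f_2^{(n)}f_1^{(m-a)}$ for $0\le a\le m$, with $\eps_1(b_a)=a$, $\eps_2(b_a)=n-a$ and $b_a^*=b_{m-a}$. So $H$ is an interval which is reversed by $*$. A multiplicity $c$ splits as $\lceil c/2\rceil+\lfloor c/2\rfloor$, and the first part is symmetric when $m+n$ is even and antisymmetric when it is odd.

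$\bullet$ Rank two with $a_{12}\le-2$, which includes $B_2$, $G_2$ and affine $\fsl_2$. For $\beta=2\alpha_1+\alpha_2$, the set $\B_\beta$ consists of $f_1^{(2)}f_2$, $f_1f_2f_1$ and $f_2f_1^{(2)}$. The middle element is fixed by $*$, and lies in $H$ when $\lambda_1\ge1$. It gives a copy of $V_{2\lambda-\beta}$ in $\Lambda^2V_\lambda$. (For the spin representation of $\mathfrak{so}_5$ this is the invariant symplectic form.) The other two elements lie in $H$ when $\lambda_1\ge2$ and $\lambda_2\ge1$, and then give one more copy in each square.

\section{Questions}\label{questions}

\begin{Question}
Is there a positive rule for $[S^3V_\lambda:V_\nu]$ which is valid in all types?
\end{Question}

Theorem \ref{cubic} answers this only for $\nu=0$. By Proposition \ref{sharp}, a general answer cannot come from a signed permutation action of $S_3$. One might instead look for a basis in which the only other blocks are copies of the two dimensional representation.

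\begin{Question}
What is the analogue of the spin of a domino tableau?
\end{Question}

In \cite{CL} the two squares are separated by the parity of an integer statistic, and keeping the whole statistic gives a $q$-analogue of the multiplicity. Our rule separates them by comparing $b$ with $b^*$. A natural grading in general type comes from the Poincar\'e--Birkhoff--Witt filtration on the quotient of $U$ in Lemma \ref{model}. The flip acts as $(-1)^k$ on the $k$th graded piece, since the antipode does. We would like to read the dimensions of these pieces from the polytopes of Corollary \ref{polytopes}.

\end{document}
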